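\documentclass[10pt,journal,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Suf}{\operatorname{Suf}}
\newcommand{\Pre}{\operatorname{Pre}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Nonexistence of Perfect and Diameter Perfect Multiple-Error-Correcting Codes \\ with the Kendall $\tau$-Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buzaglo and Etzion conjectured that $S_n$, with the Kendall $\tau$-metric, contains no $D$-diameter perfect code for $2\le D<\binom n2-1$. We prove that there is an absolute constant $n_0$ such that the conjecture holds for every $n\ge n_0$ and every $D\ge4$ in this range. In particular, for every $n\geq n_0$ all perfect codes of radius at least two are trivial. The main new argument compares the prefixes and the suffixes of the quotients of pairs of codewords. We also improve the sphere packing bound for radius $R\le\frac13\binom n2$ by a factor which is exponential in $\min\{n,R^2/n\}$.
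\end{abstract}

\section{Introduction}

In the rank modulation scheme~\cite{JMSB09}, a block of $n$ flash memory cells stores the permutation obtained by sorting the cells by their charge. A small drift in charge exchanges two consecutive entries of this permutation. Hence, protection against such drifts calls for codes in $S_n$ with the Kendall $\tau$-metric. Let $P(n,d)$ be the maximum size of such a code with minimum distance at least $d$. Constructions and bounds were given in~\cite{JSB10,BM10}, where the basic upper bound is the sphere packing bound. Buzaglo and Etzion~\cite{BE15} proved the more general code-anticode bound for this metric. Codes which attain the first bound are called perfect, and codes which attain the second are called diameter perfect~\cite{AAK01}.

In the Hamming scheme over a finite field the parameters of perfect codes are known~\cite{Tie73}, and nontrivial perfect codes in the Johnson scheme were recently ruled out~\cite{EZZ26}. The graph of the Kendall $\tau$-metric is not distance regular, and much less has been published about it. Perfect single-error-correcting codes do not exist if $n>4$ is a prime or $4\le n\le10$~\cite{EW90,BE15}, or if $n\in\{14,15\}$~\cite{ABJ22}. Wang, Wang, Yin, and Fu~\cite{WWYF21} excluded the radii $2,3,4,5$ for certain lengths, at which the size of a ball does not divide $n!$. In~\cite{BE15} it was asked to extend the nonexistence results to more lengths and distances. It was also conjectured there that no $D$-diameter perfect code exists for $2\le D<\binom n2-1$.

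Our main goal is to prove this conjecture for all long codes which correct more than one error.

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ such that, for all $n\ge n_0$ and all $D$ with $4\le D\le\binom n2-2$, there is no $D$-diameter perfect code in $S_n$.
\end{theorem}

\begin{cor}\label{cor:perfect}
If $n\ge n_0$, then a perfect code in $S_n$ with radius $R\ge2$ consists either of one codeword, or of a permutation and its reverse.
\end{cor}

The constant $n_0$ does not depend on the radius, and no arithmetic condition is imposed on $n$. We do not compute $n_0$, and we do not settle the two remaining cases $D=2$ and $D=3$.

The proof is divided into three ranges of $R=\lfloor D/2\rfloor$. If $R$ is at least a large multiple of $\sqrt n$, then every code is much smaller than the sphere packing bound. If $R$ is bounded, then a maximum principle shows that the size of an optimal anticode has only bounded prime factors, which contradicts a theorem of Siegel. The range in between is the heart of the paper. The set of quotients of pairs of codewords is closed under inversion. Therefore, on average, it covers each permutation of weight $R+2$ exactly once as a suffix and exactly once as a prefix. We show that these two conditions are incompatible. The reason is that a certain permutation of weight three can be lengthened, within $S_5$, in two ways on the left but in three ways on the right. This obstruction has no counterpart in the Hamming scheme.

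The paper is organized as follows. Section~\ref{sec:basic} contains definitions and counting estimates. In Section~\ref{sec:elias} we improve the sphere packing bound. Section~\ref{sec:anti} provides the facts on anticodes that we need. Bounded radii are treated in Section~\ref{sec:bounded}. The remaining radii are treated in Section~\ref{sec:two}, where the proof of Theorem~\ref{thm:main} is completed. Open problems are listed in Section~\ref{sec:concl}. Two lemmas are proved in the appendices.

\section{Basic Concepts}\label{sec:basic}

We write $\sigma=[\sigma(1),\ldots,\sigma(n)]$ and multiply as in~\cite{BE15}, by $(\sigma\pi)(i)=\pi(\sigma(i))$. The \emph{generators} are the adjacent transpositions $s_i=(i,i+1)$. Left multiplication by $s_i$ exchanges the entries in positions $i$ and $i+1$. Right multiplication by a transposition $(a,b)$ exchanges the values $a$ and $b$. Let $I(\sigma)$ be the set of \emph{inversions} of $\sigma$, i.e., the pairs $\{a,b\}$, $a<b$, such that $b$ precedes $a$. The \emph{weight} $\ell(\sigma)=|I(\sigma)|$ is the least number of generators whose product is $\sigma$. The Kendall $\tau$-distance is
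\[
d(\sigma,\pi)=\ell(\sigma\pi^{-1})=|I(\sigma)\,\triangle\, I(\pi)| .
\]
It is right invariant, and $d(\sigma,\pi)\equiv\ell(\sigma)+\ell(\pi)\pmod 2$. Put $N=\binom n2$. If $\pi^r$ is the reverse of $\pi$, then $d(\sigma,\pi^r)=N-d(\sigma,\pi)$. Standard facts on reduced words and the Bruhat order can be found in~\cite{BB05}.

Let $W_k$ be the set of permutations of weight $k$, and let $B_k=W_0\cup\cdots\cup W_k$ be the ball of radius $k$. Put $b_k=|W_k|$ and $V_k=|B_k|$, with $b_k=0$ for $k<0$. The \emph{inversion vector} of $\sigma$ has the entries $v_a=|\{c<a:\{c,a\}\in I(\sigma)\}|$. This is a bijection from $S_n$ onto $\prod_{a=1}^n\{0,\ldots,a-1\}$, and $\sum_av_a=\ell(\sigma)$.

\begin{lemma}\label{lem:count}
\begin{enumerate}
\item[(a)] For every set $S$ of pairs, at most $b_{k-|S|}$ elements $\sigma\in W_k$ satisfy $S\subseteq I(\sigma)$.
\item[(b)] If $1\le k\le n/2$, then $b_{k-1}\le\frac k{n-k}b_k\le\frac{2k}nb_k$.
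\item[(c)] For $k\ge1$, $V_k\le(1+n/k)V_{k-1}$. Hence, $V_k\le\binom{n+k}k\le(n+k)^k/k!$.
\item[(d)] Let $Z$ be a set of indices with $|Z|+3k\le n$. At least $(n-|Z|-3k)^k/k!$ elements of $W_k$ are products of $k$ distinct commuting generators $s_i$ with $i\notin Z$. The inversions of such a product are the corresponding pairs $\{i,i+1\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), subtract from $v_a$ the number of pairs in $S$ whose larger element is $a$. This is an injection into the inversion vectors of sum $k-|S|$. For (b), an inversion vector of sum $k-1$ has at least $n-k$ entries which can be increased, and one of sum $k$ has at most $k$ entries which can be decreased. For (c), replace the entry $v_1=0$ by $k-\ell(\sigma)$. Then $B_k$ corresponds to a set of vectors of sum $k$, and decreasing a positive entry gives a vector which corresponds in the same way to an element of $B_{k-1}$. Count such steps, each with multiplicity equal to the larger value of the changed entry. This gives $kV_k\le(k-1+n)V_{k-1}$. For (d), choose the generators one at a time; each choice forbids at most three indices.
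\end{proof}

In particular, let $K$ be fixed, $k=O(K\sqrt n)$, and $|Z|=O(k)$. By (c) and (d), for large $n$ the number of products in (d) is at least $\delta b_k$, where $\delta>0$ depends only on $K$ and the implied constants.

An \emph{anticode} of diameter $D$ is a set $\cA\subseteq S_n$ in which all distances are at most $D$. It is \emph{optimal} if it has the maximum size. Let $\cC$ be a code with minimum distance at least $D+1$. Each translate $\cA\sigma$ contains at most one codeword, and the average number over $\sigma\in S_n$ is $|\cA||\cC|/n!$. This proves the code-anticode bound $|\cA||\cC|\le n!$. The code is \emph{$D$-diameter perfect} if equality holds for some $\cA$. In this case,
\begin{equation}\label{eq:tile}
|\cA\sigma\cap\cC|=1\quad\text{for every optimal anticode $\cA$ of diameter $D$ and every }\sigma\in S_n .
\end{equation}
A code is \emph{perfect} with radius $R$ if the balls of radius $R$ around its codewords partition $S_n$. Such a code is $2R$-diameter perfect.

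The \emph{double ball} $DB_R^i=B_R\cup B_Rs_i$ is an anticode of diameter $2R+1$. It consists of $B_R$ and of those elements of $W_{R+1}$ which have the inversion $\{i,i+1\}$. Let $a_k$ be the number of elements of $W_k$ with this inversion. The map $\sigma\mapsto\sigma s_i$ shows that $a_k+a_{k-1}=b_{k-1}$. Hence, $a_k$ does not depend on $i$, and
\begin{equation}\label{eq:DB}
|DB_R^i|=V_R+a_{R+1}=2(b_R+b_{R-2}+b_{R-4}+\cdots).
\end{equation}

\section{An Improvement of the Sphere Packing Bound}\label{sec:elias}

In this section we adapt the averaging method of Elias and Bassalygo~\cite{Bas65} to inversion sets. The following lemma is proved in Appendix~A.

\begin{lemma}\label{lem:growth}
If $n$ is large and $1\le k\le2N/5$, then $V_k\ge\left(1+10^{-4}n/k\right)V_{k-1}$.
\end{lemma}

\begin{theorem}\label{thm:elias}
There are absolute constants $C_1,c_1>0$ such that, for $1\le R\le N/3$,
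\[
P(n,2R+1)\le C_1\exp\left(-c_1\min\{n,R^2/n\}\right)\frac{n!}{V_R}.
\]
\end{theorem}
\begin{proof}
Put $\mu=\min\{R,R^2/n\}$, and note that $\min\{n,R^2/n\}=\mu\min\{1,n/R\}$. By the sphere packing bound we may assume, after enlarging $C_1$, that $n$ is large and $\mu\ge4000$. Let $h=\lfloor\mu/2000\rfloor$ and $\rho=R+h\le2N/5$. For a pair $\alpha$, let $p_\alpha$ be the proportion of elements of $B_\rho$ which have the inversion $\alpha$. We claim that
\begin{equation}\label{eq:p2}
\sum_\alpha p_\alpha^2\ge\mu/1000 .
\end{equation}
Let $\alpha=\{a,a+j\}$, so that the transposition $r=(a,a+j)$ has weight $2j-1$. For $\sigma\in B_{\rho-2j+1}$, both $\sigma$ and $\sigma r$ lie in $B_\rho$, and one of them has the inversion $\alpha$. Thus, $p_\alpha\ge V_{\rho-2j+1}/(2V_\rho)$. If $\rho\le8n$, then by Lemma~\ref{lem:count}(c) each of the $n-1$ pairs with $j=1$ has $p_\alpha\ge\rho/(18n)$, and (\ref{eq:p2}) follows. If $\rho>8n$, let $L=\lfloor\rho/(4n)\rfloor$. There are at least $nL/2\ge\rho/16$ pairs with $j\le L$. Each of them has $p_\alpha\ge\frac12(1+2n/\rho)^{-2L}\ge1/(2e)$, and again (\ref{eq:p2}) follows.

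Let $\cC$ have minimum distance at least $2R+1$, and choose $\sigma\in S_n$ uniformly at random. Let $M=|\cC\sigma\cap B_\rho|$, and let $M_\alpha$ count the elements of $\cC\sigma\cap B_\rho$ with the inversion $\alpha$. Then $\mathbb EM=\lambda:=|\cC|V_\rho/n!$ and $\mathbb EM_\alpha=\lambda p_\alpha$. Two distinct elements of $\cC\sigma\cap B_\rho$ have at most $h$ common inversions, so $\sum_\alpha M_\alpha^2\le hM^2+\rho M$. By the Cauchy--Schwarz inequality, $\mathbb E[M_\alpha^2/M]\ge\lambda p_\alpha^2$, where $0/0=0$. Therefore, $\lambda\sum_\alpha p_\alpha^2\le h\lambda+\rho$. By (\ref{eq:p2}),
\[
\lambda\le2000\rho/\mu\le4000\max\{1,n/R\}.
\]
Put $\gamma=1+10^{-4}n/(2R)$, so that $\lambda=O(\gamma)$. By Lemma~\ref{lem:growth},
\[
|\cC|V_R/n!=\lambda V_R/V_\rho\le\lambda\gamma^{-h}=O\big(\gamma^{-(h-1)}\big).
\]
Since $h-1=\Omega(\mu)$ and $\log\gamma=\Omega(\min\{1,n/R\})$, the theorem follows.
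\end{proof}

\section{Anticodes}\label{sec:anti}

The definition of a diameter perfect code allows an arbitrary anticode. We need a rough bound on its size for all diameters, and an exact bound for diameters of order at most $\sqrt n$.

Call $\cA\subseteq S_n$ an \emph{ideal} if it is closed downwards in the Bruhat order, i.e., $\sigma r\in\cA$ whenever $\sigma\in\cA$, $r$ is a transposition, and $\ell(\sigma r)<\ell(\sigma)$. The next lemma is the usual compression argument, as in Kleitman's theorem~\cite{Kle66}.

\begin{lemma}\label{lem:compress}
For every $D$, some optimal anticode of diameter $D$ is an ideal.
\end{lemma}
\begin{proof}
Let $\cA$ be an optimal anticode with the least total weight, and let $r=(a,b)$. Call $\sigma$ \emph{high} if $\{a,b\}\in I(\sigma)$, and \emph{low} otherwise. Then $\ell(\sigma r)<\ell(\sigma)$ if and only if $\sigma$ is high. If we rename the values so that $\pi$ becomes the identity, the same fact shows that $d(\sigma r,\pi)<d(\sigma,\pi)$ whenever $\sigma$ is high and $\pi$ is low.

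Replace by $\sigma r$ every high $\sigma\in\cA$ for which $\sigma r\notin\cA$. Distances between two new elements, or between two retained elements, are at most $D$. Let $\sigma r$ be new and let $\pi$ be retained. If $\pi$ is low, then $d(\sigma r,\pi)<d(\sigma,\pi)\le D$. If $\pi$ is high, then $\pi r\in\cA$ and $d(\sigma r,\pi)=d(\sigma,\pi r)\le D$. By the minimality of the total weight, no element was replaced.
\end{proof}

Write $\cA_{\ge i}$ and $\cA_{\le i}$ for the sets of elements of $\cA$ of weight at least $i$ and at most $i$, respectively.

\begin{lemma}\label{lem:hecke}
If an anticode $\cA$ of diameter $D$ is an ideal, then $|\cA_{\ge i}|\le|\cA_{\le D-i}|$ for every $i$.
\end{lemma}
\begin{proof}
We use the nil Hecke ring~\cite{KK86}. Let $S_n$ act on $F=\mathbb Q(X_1,\ldots,X_n)$, where $s_j$ exchanges $X_j$ and $X_{j+1}$. Consider the ring of sums $\sum_{z\in S_n}f_zz$, $f_z\in F$, with the rule $zf=z(f)z$. The elements $\partial_j=(X_j-X_{j+1})^{-1}(1-s_j)$ satisfy the braid relations and $\partial_j^2=0$. Hence, the product $\partial_\sigma$ along a reduced word of $\sigma$ is well defined, and $\partial_\sigma\partial_\pi=0$ if $\ell(\sigma\pi)<\ell(\sigma)+\ell(\pi)$. Expanding the product gives $\partial_\sigma=\sum_ze_\sigma(z)z$, where $z$ runs over the elements below $\sigma$ in the Bruhat order, and $e_\sigma(\sigma)\ne0$. Since $\cA$ is an ideal, the vectors $e_\sigma$, $\sigma\in\cA$, form a basis of $F^{\cA}$.

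The map $(fz)^*=\sgn(z)z^{-1}f$ is an anti-automorphism which fixes each $\partial_j$. Therefore, $\partial_\pi^*=\partial_{\pi^{-1}}$, and the coefficient of the identity in $\partial_\sigma\partial_{\pi^{-1}}$ is
\[
\langle e_\sigma,e_\pi\rangle:=\sum_{z\in\cA}\sgn(z)e_\sigma(z)e_\pi(z).
\]
If $\sigma,\pi\in\cA$ and $\ell(\sigma)+\ell(\pi)>D$, then $\ell(\sigma\pi^{-1})<\ell(\sigma)+\ell(\pi^{-1})$, so this coefficient is zero. The form $\langle\cdot,\cdot\rangle$ is nondegenerate on $F^\cA$. Thus, $|\cA_{\ge i}|+|\cA_{\ge D+1-i}|\le|\cA|$.
\end{proof}

Taking $D=2R+1$ and $i=R+1$ we obtain the rough bound.

\begin{cor}\label{cor:rough}
An anticode of diameter $2R+1$, and hence also one of diameter $2R$, has at most $2V_R$ elements.
\end{cor}

The following lemma is proved in Appendix~B.

\begin{lemma}\label{lem:ekr}
Fix $K$. Let $n$ be large and $3\le m\le K\sqrt n+1$. If every two elements of $\cF\subseteq W_m$ have a common inversion, then $|\cF|\le a_m$.
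\end{lemma}

\begin{lemma}\label{lem:opt}
Fix $K$. Let $n$ be large and $2\le R\le K\sqrt n$. Then $B_R$ is an optimal anticode of diameter $2R$, and each $DB^i_R$ is an optimal anticode of diameter $2R+1$.
\end{lemma}
\begin{proof}
Let $\cA$ be an ideal which is an optimal anticode of diameter $D\in\{2R,2R+1\}$, and put $j=D-R+1$. We claim that $|\cA_{\le R}|+|\cA_{\ge j}|\le V_R$. This is clear if $\cA_{\ge j}$ is empty. Otherwise, $\cA$ contains an element $\sigma$ of weight exactly $j$. By Lemma~\ref{lem:count}(d), at least $\delta b_R$ elements of $W_R$ have no inversion in common with $\sigma$, where $\delta=\delta(K)>0$. They are at distance $D+1$ from $\sigma$, so they are not in $\cA$. On the other hand, $|\cA_{\ge j}|\le V_{R-1}=o(b_R)$ by Lemmas~\ref{lem:hecke} and~\ref{lem:count}(b). This proves the claim.

If $D=2R$, then the claim says that $|\cA|\le V_R$. If $D=2R+1$, then every two elements of $\cA\cap W_{R+1}$ have a common inversion. Hence, $|\cA|\le V_R+a_{R+1}$ by Lemma~\ref{lem:ekr}.
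\end{proof}

\section{The Nonexistence for Bounded Radius}\label{sec:bounded}

In this section we count codewords in the cosets of a Young subgroup, as was done in~\cite{EW90,BE15,ABJ22}. In those papers the resulting linear system is solved completely. We use a subgroup with many small blocks, and we determine only one of the unknowns. We also need the following theorem.

\begin{theorem}[Siegel~\cite{Sie21}]\label{thm:siegel}
If $f\in\mathbb Z[X]$ has at least two distinct complex zeros, then the greatest prime factor of $f(n)$ tends to infinity with $n$.
\end{theorem}

\begin{theorem}\label{thm:bounded}
For each fixed $D\ge4$, there is no $D$-diameter perfect code in $S_n$ if $n$ is large enough.
\end{theorem}
\begin{proof}
Let $R=\lfloor D/2\rfloor\ge2$, and suppose that $\cC$ is such a code. Put $\cA^i=B_R$ if $D$ is even, and $\cA^i=DB_R^i$ if $D$ is odd. Let $U=|\cA^i|$. By Lemma~\ref{lem:opt}, (\ref{eq:tile}) holds for each $\cA^i$.

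For $n\ge R$, the number $V_R$ is the coefficient of $z^R$ in $(1-z)^{-n-1}\prod_{j=1}^R(1-z^j)$. Together with (\ref{eq:DB}), this shows that $U=f(n)$ for even $D$ and $U=2f(n)$ for odd $D$, where $f$ is an integer-valued polynomial of degree $R$ with leading coefficient $1/R!$. If $f(X)=(X+\beta)^R/R!$, then $\beta$ is rational, and therefore an integer. But then $f(n)$ is not an integer when $n+\beta$ is odd. Hence, $f$ has two distinct zeros. By Theorem~\ref{thm:siegel}, it suffices to bound the prime factors of $U$ in terms of $R$.

Let $\eta=1/(10R)$, and fix an integer $L\ge6/\eta$ such that
\[
\frac{\eta^2L}{48(R+1)}\ge1+\log_3(2L).
\]
Partition $\{1,\ldots,n\}$ into intervals, called \emph{blocks}, whose sizes are between $L$ and $2L$. Let $\omega(\sigma)$ be the word obtained from $\sigma$ by replacing each value with the name of its block. Each such word comes from exactly $Q$ permutations, where $Q\le(2L)^n$ is the product of the factorials of the block sizes. The group $S_n$ acts on the words by $x\,\omega(\sigma)=\omega(x\sigma)$. Put
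\[
\Psi(\omega)=|\{\sigma\in\cC:\omega(\sigma)=\omega\}|-Q/U ,
\]
so that $|\Psi(\omega)|\le Q$. Summing (\ref{eq:tile}) over the permutations with a given word $\omega$ yields
\begin{equation}\label{eq:psi}
\sum_{x\in\cA^i}\Psi(x\omega)=0\quad\text{for all $i$ and $\omega$.}
\end{equation}

A \emph{break} of $\omega$ is an index $j$ such that the letters in positions $j$ and $j+1$ are different. Suppose that $\omega$ has at most $\eta n$ breaks, and choose an index $i$ which is not a break. Consider the products of $R$ distinct commuting generators whose indices avoid the breaks and $i-1,i,i+1$. They fix $\omega$, and so do their products with $s_i$. By Lemma~\ref{lem:count}(d), the proportion of elements of $\cA^i$ which fix $\omega$ is at least $(1-\eta)^R-o(1)>3/4$. Now (\ref{eq:psi}) implies that
\begin{equation}\label{eq:max}
|\Psi(\omega)|\le\tfrac13\max_{x\in B_{R+1}}|\Psi(x\omega)| .
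\end{equation}

Let $h=\eta L/6\ge1$ and $T=\eta hn/8=\eta^2Ln/48$. We claim that $\omega(\sigma)$ has at most $\eta n$ breaks if $\ell(\sigma)\le T$. Indeed, $\sum_j|\sigma(j)-j|\le2T$, so at most $2T/h$ positions $j$ have $|\sigma(j)-j|>h$. These positions account for at most $4T/h=\eta n/2$ breaks. For every other break $j$, the interval $[j-h,j+1+h]$ meets two blocks. There are at most $(2h+1)n/L\le\eta n/2$ such indices. This proves the claim.

Starting from $\omega(\id)$, we can therefore apply (\ref{eq:max}) at least $\lfloor T/(R+1)\rfloor$ times. Thus, for large $n$,
\[
|\Psi(\omega(\id))|\le3^{-\lfloor T/(R+1)\rfloor}(2L)^n\le3^{1-n}<1/U .
\]
Since $U\Psi$ takes integer values, $\Psi(\omega(\id))=0$. Hence, $U$ divides $Q$, and all the prime factors of $U$ are at most $2L$.
\end{proof}

\section{The Nonexistence for Growing Radius}\label{sec:two}

The argument of Section~\ref{sec:bounded} is not uniform in the radius. In this section we find an obstruction of a different kind, which does not use divisibility.

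\begin{theorem}\label{thm:two}
For every $K\ge1$ there are $R_0$ and $n_1$ such that there is no $D$-diameter perfect code in $S_n$ if $n\ge n_1$ and $R_0\le\lfloor D/2\rfloor\le K\sqrt n$.
\end{theorem}

Suppose that $\cC$ is such a code, and put
\[
R=\lfloor D/2\rfloor,\qquad t=R+2,\qquad\theta=2t/n .
\]
We will choose a small $\epsilon=\epsilon(K)>0$ and set $R_0=\lceil20/\epsilon\rceil$, so that $\epsilon R\ge20$. In this section the constants in $O(\cdot)$ are absolute. The notation $o(\cdot)$ refers to $n\to\infty$, with $K$ and $\epsilon$ fixed, uniformly in $R$. Note that $\theta=o(1)$, that $n\theta^2\le16K^2$, and that $b_{k-1}\le\theta b_k$ for $k\le t$.

If $c=xy$ and $\ell(c)=\ell(x)+\ell(y)$, then $x$ is a \emph{prefix} and $y$ is a \emph{suffix} of $c$. Equivalently, $y$ is a suffix of $c$ if $I(y)\subseteq I(c)$. Let $p_j(c)$ be the number of suffixes of $c$ of weight $j$. The number of prefixes of weight $j$ is
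\[
p_j(c^{-1})=p_{\ell(c)-j}(c).
\]
In total, $c$ has at most $2^{\ell(c)}$ suffixes.

Let $\Gamma=W_{2R+1}\cup W_{2R+2}$. For $c\in\Gamma$ define
\[
g(c)=\frac{|\{\sigma\in\cC:c\sigma\in\cC\}|}{|\cC|}.
\]
Clearly, $g(c)=g(c^{-1})\ge0$. From now on, $c$ always ranges over $\Gamma$.

\begin{lemma}\label{lem:cover}
For every $x\in W_t$,
\begin{equation}\label{eq:cover}
\sum_{c\,:\ x\text{ is a suffix of }c}g(c)=1=\sum_{c\,:\ x\text{ is a prefix of }c}g(c).
\end{equation}
\end{lemma}
\begin{proof}
Let $\sigma\in\cC$. We first show that $x\sigma$ is within distance $R$ of a codeword. If $D=2R$, this follows from Lemma~\ref{lem:opt} and (\ref{eq:tile}). If $D=2R+1$, choose $i$ such that $\ell(s_ix)=R+1$. By Lemma~\ref{lem:opt} and (\ref{eq:tile}), one of $x\sigma$ and $s_ix\sigma$ is within distance $R$ of a codeword. It cannot be $s_ix\sigma$, since that codeword would be different from $\sigma$ and within distance $2R+1$ of it.

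The codeword within distance $R$ of $x\sigma$ is unique. Write it as $c\sigma$. It is not $\sigma$, so $2R+1\le\ell(c)\le t+R=2R+2$. For $c\in\Gamma$, the triangle inequality and parity show that $d(c,x)\le R$ if and only if $d(c,x)=\ell(c)-t$, i.e., if and only if $x$ is a suffix of $c$. Averaging over $\sigma\in\cC$ gives the first equality. The second one follows by applying the first to $x^{-1}$.
\end{proof}

The generators which occur in a reduced word of a permutation split into maximal runs of consecutive generators. Accordingly, the permutation is a product of commuting \emph{components}, one for each run. Its suffixes are exactly the products of suffixes of its components, and the same holds for prefixes. A component of weight $i$ uses at most $i$ consecutive generators. By counting inversion vectors in $S_{i+1}$, there are at most $4^i$ possible components of weight $i$ with a given first generator.

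Call a component \emph{large} if its weight is at least two. Call $c\in\Gamma$ \emph{tame} if the total weight of its large components is at most $\epsilon R$, and \emph{wild} otherwise. The \emph{head} of $c$ is the component which uses $s_1$, or the identity if there is none. Call $c$ \emph{exceptional} if it is wild or its head has weight at least five.

\begin{lemma}\label{lem:tame}
Let $v$ be a product of some of the large components of a tame element $c$, and write $c=vc'$. Then
\begin{equation}\label{eq:ratio}
p_j(c')=(1+O(\epsilon))\,p_{j-1}(c')\qquad\text{for }R-\epsilon R\le j\le R+2 ,
\end{equation}
and the same holds for $(c')^{-1}$. Moreover, for each fixed $v$,
\begin{equation}\label{eq:local}
\sum g(c)\,p_{t-\ell(v)}(c')\le b_{t-\ell(v)}\qquad\text{and}\qquad\sum g(c)\,p_t(c)\le4^{\ell(v)}b_{t-\ell(v)},
\end{equation}
where both sums are over the tame $c$ for which $v$ is such a product.
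\end{lemma}
\begin{proof}
Let $a$ be the number of components of $c$ of weight one, so that $2R-\epsilon R\le a\le2R+2$. Then $p_j(c')=\sum_{0\le i\le\epsilon R}q_i\binom a{j-i}$, where $q_i\ge0$ counts the suffixes of weight $i$ of the product of the large components of $c'$. For all these $i$ and $j$,
\[
\binom a{j-i}\Big/\binom a{j-i-1}=\frac{a-j+i+1}{j-i}=1+O(\epsilon).
\]
This proves (\ref{eq:ratio}). The claim for $(c')^{-1}$ follows since $c^{-1}$ is also tame.

If $y$ is a suffix of $c'$ of weight $t-\ell(v)$, then $vy$ is a suffix of $c$ of weight $t$. Summing (\ref{eq:cover}) over $y$ gives the first inequality in (\ref{eq:local}). We take $\epsilon$ so small that the factor in (\ref{eq:ratio}) is at most $2$. Since $v$ has at most $2^{\ell(v)}$ suffixes $z$,
\[
p_t(c)=\sum_zp_{t-\ell(z)}(c')\le4^{\ell(v)}p_{t-\ell(v)}(c'),
\]
and the second inequality follows.
\end{proof}

\begin{lemma}\label{lem:exceptional}
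$\displaystyle\sum_{c\text{ exceptional}}g(c)\big(p_t(c)+p_t(c^{-1})\big)=o(b_{R-2})$.
\end{lemma}
\begin{proof}
The exceptional elements are closed under inversion, so it suffices to treat $p_t(c)$. By (\ref{eq:local}), the tame ones contribute at most
\[
\sum_{i\ge5}4^i\cdot4^ib_{t-i}=O(b_{R-3})=o(b_{R-2}).
\]

Let $c$ be wild, and let $\kappa>\epsilon R$ be the total weight of its large components. List the components with the large ones first. Let $v$ be the product of the shortest initial segment of this list whose total weight is at least $t$. The number of its components is at most $\lceil t/2\rceil$ if $\kappa\ge t$, and at most $t-\kappa/2$ otherwise. In both cases it is at most $J=R-2-\epsilon R/4$, as $\epsilon$ is small and $\epsilon R\ge20$. Now, $v$ is a suffix of $c$ and $\ell(v)\ge t$. By (\ref{eq:cover}), the elements $c$ with a given $v$ have a total $g$-value of at most one.

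An element with $j$ components and weight at most $2R+2$ is determined by the first generators of its components, their weights, and their shapes. Hence, there are at most $\binom{n-1}j2^{2R+2}4^{2R+2}$ such elements. We also have
\[
\sum_{j\le J}\binom{n-1}j\le2\theta^{\epsilon R/4}\binom{n-1}{R-2}\le2\theta^{\epsilon R/4}b_{R-2},
\]
where the last step counts inversion vectors with entries $0$ and $1$. Since $p_t(c)\le2^{2R+2}$, the wild elements contribute at most $2^{8R+9}\theta^{\epsilon R/4}b_{R-2}=o(b_{R-2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $w=s_1s_3s_2$. Its only reduced words are $s_1s_3s_2$ and $s_3s_1s_2$. Among the elements of weight four which consist of a single component, those with the suffix $w$ are
\begin{equation}\label{eq:left}
s_2w,\qquad s_4w,
\end{equation}
while those with the prefix $w$ are
\begin{equation}\label{eq:right}
ws_1,\qquad ws_3,\qquad ws_4 .
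\end{equation}
Let $Y$ be the set of elements of weight $R-1$ in the subgroup generated by $s_5,\ldots,s_{n-1}$. For $y\in Y$ we have $wy=yw\in W_t$. Let $\Suf(c)$ and $\Pre(c)$ be the numbers of elements $y\in Y$ such that $wy$ is a suffix of $c$ and a prefix of $c$, respectively. By Lemma~\ref{lem:cover},
\begin{equation}\label{eq:balance}
\sum_cg(c)\Suf(c)=|Y|=\sum_cg(c)\Pre(c).
\end{equation}

If $\Suf(c)\ne0$, then $w$ is a suffix of the head of $c$. If $\Pre(c)\ne0$, then $w$ is a prefix of the head. By Lemma~\ref{lem:exceptional}, the exceptional elements contribute $o(b_{R-2})$ to each side of (\ref{eq:balance}). It remains to consider tame elements $c=uc'$ whose head $u$ has weight three or four. In these cases $u$ uses only $s_1,\ldots,s_4$, and $c'$ uses only $s_5,\ldots,s_{n-1}$. Therefore, $\Suf(c)=p_{R-1}(c')$ if $w$ is a suffix of $u$, and $\Pre(c)=p_{R-1}((c')^{-1})$ if $w$ is a prefix of $u$.

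\emph{Case 1: $u=w$.} Here $\ell(c')\in\{2R-2,2R-1\}$, so $\Pre(c)$ is $p_{R-1}(c')$ or $p_R(c')$. By (\ref{eq:ratio}),
\[
|\Pre(c)-\Suf(c)|=O(\epsilon)\Suf(c)=O(\epsilon)\,p_t(c).
\]
A component of weight at most two has exactly one suffix and one prefix of each possible weight. Hence, $\Pre(c)=\Suf(c)$ unless $c'$ has a component $z$ of weight $i\ge3$. Apply (\ref{eq:local}) with $v=wz$, and sum over the at most $n4^i$ choices of $z$ for each $i$. The total contribution of this case to $\sum_cg(c)|\Pre(c)-\Suf(c)|$ is at most
\[
O(\epsilon)\sum_{i\ge3}n4^i\,4^{i+3}\,b_{R-1-i}=O(\epsilon nb_{R-4})=O(\epsilon n\theta^2b_{R-2})=O(\epsilon K^2)\,b_{R-2}.
\]

\emph{Case 2: $\ell(u)=4$, left side of (\ref{eq:balance}).} The head is one of the two elements in (\ref{eq:left}). By (\ref{eq:ratio}), $\Suf(c)=(1+O(\epsilon))p_{R-2}(c')$. By the first inequality in (\ref{eq:local}), these elements contribute at most $(2+O(\epsilon))b_{R-2}$.

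\emph{Case 3: $\ell(u)=4$, right side of (\ref{eq:balance}).} Fix one of the three elements $u$ in (\ref{eq:right}). Let $Y'$ be the set of elements of $W_{R-2}$ which use none of $s_1,\ldots,s_5$. Every other element of $W_{R-2}$ has a component whose first generator is among these five. Hence,
\[
|Y'|\ge b_{R-2}-5\sum_{i\ge1}4^ib_{R-2-i}=(1-o(1))b_{R-2}.
\]
Sum the second equality of (\ref{eq:cover}) over $x=uy$, $y\in Y'$. If $uy$ is a prefix of $c$, then either $c$ is exceptional, or $c=uc'$ is tame with head $u$ and $y$ is a prefix of $c'$. By Lemma~\ref{lem:exceptional},
\[
\sum_{c\text{ tame with head }u}g(c)\,p_{R-2}\big((c')^{-1}\big)\ge(1-o(1))b_{R-2}.
\]
By (\ref{eq:ratio}), the three heads together contribute at least $(3-O(\epsilon)-o(1))b_{R-2}$.

Combining the three cases with (\ref{eq:balance}), we obtain
\[
0=\sum_cg(c)\big(\Pre(c)-\Suf(c)\big)\ge\big(1-O(\epsilon K^2)-o(1)\big)b_{R-2}.
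\]
This is a contradiction if $\epsilon$ is a small enough multiple of $K^{-2}$ and $n$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cC$ be a $D$-diameter perfect code, $4\le D\le N-2$. Let $\cA$ be an anticode of diameter $D$ with $|\cA||\cC|=n!$, and let $R=\lfloor D/2\rfloor$.

Suppose first that $D\ge2N/3$. The three distances between any three permutations sum to at most $2N$, so $|\cC|\le2$ and $|\cA|\ge n!/2$. The distance between $\cA$ and the set of reverses of its elements is at least $N-D\ge2$. Hence, these two sets partition $S_n$, and no adjacent transposition leads from one to the other. This is impossible.

Thus, $R\le N/3$. Fix $K\ge1$ such that $2C_1e^{-c_1K^2}<1$, and assume that $n\ge K^2$. If $R\ge K\sqrt n$, then Corollary~\ref{cor:rough} and Theorem~\ref{thm:elias} give
\[
|\cA||\cC|\le2V_R\,P(n,2R+1)<n!,
\]
a contradiction. For large $n$, Theorem~\ref{thm:two} excludes $R_0\le R\le K\sqrt n$, where $R_0$ is now an absolute constant. Theorem~\ref{thm:bounded} excludes the finitely many remaining values of $D$.
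\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:perfect}]
By Theorem~\ref{thm:main}, $2R\ge N-1$. Hence, any two distinct codewords are at distance $N$, i.e., each is the reverse of the other.
\end{proof}

\section{Conclusions and Open Problems}\label{sec:concl}

We have shown that for all large $n$ the code-anticode bound in the Kendall $\tau$-metric is not attained for any minimum distance between $5$ and $\binom n2-1$. In particular, nontrivial perfect multiple-error-correcting codes can exist for only finitely many pairs $(n,R)$. The following problems remain.

\begin{enumerate}
\item Prove the conjecture of~\cite{BE15} for $D=2$ and $D=3$ and all large $n$. The proof of Theorem~\ref{thm:bounded} does not cover these cases, since Theorem~\ref{thm:siegel} fails for linear polynomials.
\item Find an explicit value of $n_0$, and settle the lengths below it.
\item By Theorem~\ref{thm:elias}, the sphere packing bound is too large by an unbounded factor when $R/\sqrt n\to\infty$ and $R\le N/3$. Is it too large by a constant factor for each fixed $R\ge2$?
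\item Does the comparison of prefixes and suffixes rule out perfect codes for multipermutations?
\end{enumerate}

\section*{Appendix A}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
Let $\gamma_k=V_k/V_{k-1}$. The sequence $(V_k)$ is a convolution of the all-ones sequence with finite all-ones sequences. It is therefore log-concave, i.e., $\gamma_k$ is nonincreasing.

If $k\le n/4$, then Lemma~\ref{lem:count}(b) gives $b_j\ge\frac{3n}{4k}b_{j-1}$ for $1\le j\le k$. Hence, $\gamma_k\ge\frac{3n}{4k}\ge1+\frac n{2k}$.

If $n/4<k\le n^2/200$, then $V_k\le\binom{n+k}n\le(5ek/n)^n$. Put $y=200k/n\le n$. Counting the inversion vectors whose entries are less than $y$, we have
\[
V_{200k}\ge\prod_{a=1}^n\min\{a,y\}\ge\prod_{a=1}^n\frac{ay}n\ge(y/e)^n .
\]
Thus, $\gamma_k^{200k}\ge V_{200k}/V_k\ge(40/e^2)^n\ge e^n$, and $\gamma_k\ge1+n/(200k)$.

Finally, let $n^2/200<k\le2N/5$. The entries of the inversion vector of a random permutation are independent, and their sum has mean $N/2$. By Hoeffding's inequality, for large $n$,
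\[
\frac{V_k}{n!}\le\exp\left(-\frac{2(N/10)^2}{n^3/3}\right)\le e^{-n/100}.
\]
Hence, $\gamma_k^N\ge V_N/V_k\ge e^{n/100}$, and $\gamma_k\ge1+1/(50n)\ge1+10^{-4}n/k$.
\end{proof}

\section*{Appendix B}

This appendix contains the proof of Lemma~\ref{lem:ekr}. A related Erd\H{o}s--Ko--Rado theorem, for a stronger notion of intersection and $n$ large relative to $m$, is proved in~\cite{FHKM19}. Our argument is in the spirit of the spread approximation method~\cite{KZ24}. It uses the following special case of the Kahn--Kalai conjecture, which was proved by Park and Pham.

\begin{theorem}[{\cite[Theorem 1.1]{PP24}}]\label{thm:PP}
There is an absolute constant $K_0$ with the following property. Let $\cH$ be a family of subsets of a finite set, each of size at most $n$, where $n\ge2$. Suppose that a uniformly random subset contains a member of $\cH$ with probability at most $1/2$. Put $\lambda=K_0\log n$. Then there is a family $\cS$ such that each member of $\cH$ contains a member of $\cS$, and $\sum_{S\in\cS}\lambda^{-|S|}\le1/2$.
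\end{theorem}

We call such a family $\cS$ a \emph{cover} of $\cH$. A cover does not contain the empty set, and it contains at most $\lambda/2$ singletons.

\begin{proof}[Proof of Lemma~\ref{lem:ekr}]
Identify permutations with their inversion sets. Put $\theta=2m/n$, so that $\theta\lambda^2=o(1)$ and $b_{m-1-j}\le\theta^jb_{m-1}$ for $j\geq0$. Note that $a_m\ge b_{m-1}-b_{m-2}=(1-o(1))b_{m-1}$. Let $\deg(\alpha)$ be the number of members of $\cF$ which contain the pair $\alpha$.

Let $\alpha\ne\beta$ be two pairs. Let $\cH_\alpha$ consist of the sets $I\setminus\{\alpha\}$, where $I\in\cF$ contains $\alpha$ but not $\beta$. Define $\cH_\beta$ symmetrically. Every member of $\cH_\alpha$ meets every member of $\cH_\beta$. Hence, if a set contains a member of $\cH_\alpha$, then its complement contains no member of $\cH_\beta$. It follows that Theorem~\ref{thm:PP} applies to one of the two families, say $\cH_\alpha$. We may delete from its cover the sets which contain $\alpha$. By Lemma~\ref{lem:count}(a),
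\[
\deg(\alpha)\le b_{m-2}+\sum_Sb_{m-1-|S|}\le(\theta+\theta\lambda/2)b_{m-1}\le\theta\lambda b_{m-1}.
\]
Thus, if $\alpha_0$ has the maximum degree, then every other pair has degree at most $\theta\lambda b_{m-1}$.

A set and its complement cannot both contain members of $\cF$, so $\cF$ itself has a cover $\cS$. The number of members of $\cF$ which do not contain $\alpha_0$ is therefore at most
\begin{equation}\label{eq:few}
\frac\lambda2\,\theta\lambda b_{m-1}+\sum_{S\in\cS,\ |S|\ge2}\theta^{|S|-1}b_{m-1}\le\theta\lambda^2b_{m-1}=o(b_{m-1}).
\end{equation}

Suppose that $\alpha_0=\{a,b\}$ with $b\ge a+2$. A permutation with this inversion also has one of the inversions $\{a,a+1\}$ and $\{a+1,b\}$. Hence, $\deg(\alpha_0)\le2b_{m-2}$, and $|\cF|=o(b_{m-1})<a_m$.

Suppose now that $\alpha_0=\{i,i+1\}$. If all the members of $\cF$ contain $\alpha_0$, then $|\cF|\le a_m$. Otherwise, let $I\in\cF$ avoid $\alpha_0$. Apply Lemma~\ref{lem:count}(d) with $k=m-1$ and $Z=\{i-1,i,i+1\}\cup\{j:\{j,j+1\}\in I\}$, and multiply the resulting products by $s_i$. This gives at least $\delta b_{m-1}$ elements of $W_m$ which contain $\alpha_0$ and are disjoint from $I$, where $\delta=\delta(K)>0$. None of them is in $\cF$. By (\ref{eq:few}), $|\cF|\le a_m-\delta b_{m-1}+o(b_{m-1})<a_m$.
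\end{proof}

\end{document}
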